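# DISCRETE GROUPS OUTSIDE MASKIT'S EMBEDDING OF THE TEICHMÜLLER SPACE OF PUNCTURED TORI

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine all parameters $\mu\in\mathbb C$ for which $\langle z+2,\ \mu+1/z\rangle$ is discrete. Every rational pleating ray of Maskit's embedding continues without singularities until the trace of its word vanishes, and it carries a discrete group with an elliptic element of order $n$ for every $n\ge2$. This confirms a conjecture of Parkkonen. Up to symmetry, the only other discrete groups outside the closure of the embedding are one subgroup of $\mathrm{PGL}(2,\mathbb Z)$ and one lattice for each hyperbolic twist knot.

For $\mu\in\mathbb C$ let $G[\mu]$ be the group generated by
$$S=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad T=T[\mu]=\begin{pmatrix}-i\mu&-i\\-i&0\end{pmatrix}.$$
The *Maskit embedding* $\mathscr M$ consists of the parameters in the upper half plane for which $G[\mu]$ is a terminal b-group uniformizing a punctured torus. The simple closed curve of slope $r\in\mathbb Q\cup\{\infty\}$ on the torus is represented by a word $W_r$, with $W_\infty=S^{-1}$ and $W_0=T$. Keen and Series [13] identified the *pleating ray* $\mathscr P_r\subset\mathscr M$ with the asymptotically vertical branch of $\{\operatorname{tr}W_r>2\}$. It ends at a cusp of $\mathscr M$.

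Parkkonen [20] asked two questions:

(1) Which of the groups $G[\mu]$ outside $\overline{\mathscr M}$ are discrete?

(2) What are their quotients?

He continued $\mathscr P_r$ past the cusp to an *extended ray* $\mathscr P_r^+$, along which $\operatorname{tr}W_r$ is real and non-zero. His main result [20, Theorem 6.5] is that the points of $\mathscr P_r^+$ near the cusp with trace $2\cos(\pi/n)$ give discrete groups. Unless $r$ is an integer, this requires $n$ to exceed an unknown bound depending on $r$. He conjectured, from experiments, that all $n\ge2$ occur, and he left open whether the extended ray can branch. Our first result settles both points.

**7.1. Theorem.** *Let $r\in\mathbb Q$. There is a real analytic arc $m_r\colon[0,\infty)\to\mathbb C$ with $\operatorname{tr}W_r[m_r(t)]=t$ that contains no critical point of $\operatorname{tr}W_r$, and $\mathscr P_r^+=m_r((0,\infty))$. For $0\le t<2$ the group $G[m_r(t)]$ is discrete if and only if $t=2\cos(\pi/n)$ for an integer $n\ge2$.*

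*At $\mu_r(n)=m_r(2\cos(\pi/n))$ the group is geometrically finite and has the presentation $\langle S,T: W_r^n=1\rangle$. Its ordinary set represents a thrice punctured sphere and, if $n\ge3$, a sphere with one puncture and two branch points of order $n$.*

The extended rays do not account for all discrete groups. For $k\in\mathbb Z\setminus\{0,1\}$ the twist knot $K_k$ is hyperbolic, and its group is
$$\langle a,b: aw^k=w^kb\rangle,\qquad w=ab^{-1}a^{-1}b$$
(see [12]). Normalize its holonomy so that $a(z)=z+\nu_k$ and $b(z)=2-1/z$, with $\operatorname{Im}\nu_k>0$. The figure eight knot gives $\nu_{-1}=e^{i\pi/3}$. The knot $5_2$ gives $\nu_2\approx-0.2151+1.3071i$, a root of $\nu^3+\nu^2+2\nu+1$.

Call two parameters *equivalent* if they are related by a composition of the maps $\mu\mapsto\mu+2$, $\mu\mapsto-\mu$ and $\mu\mapsto\bar\mu$. Equivalent parameters give groups that are conjugate in the isometry group of $\mathbb H^3$. Our second result answers question (1), and question (2) outside $\overline{\mathscr M}$.

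**7.2. Theorem.** *The group $G[\mu]$ is discrete if and only if $\mu$ is equivalent to one of the following:*

(1) *a point of $\overline{\mathscr M}$;*

(2) *$\mu_r(n)$, where $r\in\mathbb Q$ and $n\ge2$;*

(3) *$1$;*

(4) *$\nu_k$, where $k\in\mathbb Z\setminus\{0,1\}$.*

*The four cases are mutually exclusive. In case* (3), *$G[\mu]$ has finite index in $\mathrm{PGL}(2,\mathbb Z)$. In case* (4), *it is a lattice commensurable with the group of $K_k$.*

The discrete free groups were identified by Minsky [17]. Groups with the structure described in Theorem 7.1 were known to exist for every $n$ [20]; the issue was their position in the parameter plane. That the cusp is not a critical point of the trace is due to Miyachi [18]. Akiyoshi, Sakuma, Wada and Yamashita announced families of cone manifolds that include such continuations of the rays ([5, Preface]; see also [14, Section 9]). We know of no published proof of that announcement, and we do not use it.

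The closest precedent for Theorem 7.2 is the classification of non-free Kleinian groups with two parabolic generators, announced by Agol [1] and proved in [4] and [3]. From it we take the idea of filling a cusp with an axis of order 2. In that classification every non-free group arises by making the word of a simple curve elliptic or trivial, and family (4) has no counterpart. Elzenaar [9] has recently found unexpected lattices in a related problem on two-generator groups with three parabolics.

## Plan of the paper

Section 1 collects preliminaries. In Section 2 we continue the rays, using inequalities for the arguments of traces. In Section 3 we build the quotient orbifolds from ideal polyhedra. Section 4 treats the twist knots. Sections 5 and 6 show that there are no further discrete groups, and Section 7 assembles the proofs.

## NOTATION

| | |
|---|---|
| $\varphi_s$ | the polynomial $\operatorname{tr}W_s[\mu]$ |
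| $J,\ E,\ L$ | the maps $-1/z$, $\ \mu-z$ and $SJ=2-1/z$ |
| $\Theta$ | the triangle group $\langle S,J\rangle$ of signature $(2,\infty,\infty)$ |
| $\Gamma[\mu]$ | the group $\langle S,J,E\rangle$ |
| $F$ | the compact disk with three cone points of order 2 |
| $D^2(m,n)$ | a disk with cone points of orders $m$ and $n$; similarly $D^2(n)$ and $S^2(\dots)$ |

Statements from [20] are numbered as in its arXiv version.

## 1. AN EXTENSION OF $G[\mu]$ BY A HALF TURN

We have $T=EJ$, and $E$ conjugates both $S$ and $T$ to their inverses. Hence $G[\mu]$ has index at most 2 in $\Gamma[\mu]$, and one group is discrete exactly when the other is. The group $\Gamma[\mu]$ is the image of a representation $\rho_\mu$ of
$$\Pi=\pi_1(F)=\langle S,J,E: J^2=E^2=(ES)^2=1\rangle .$$
Here $L$ represents $\partial F$ and $L^2=ST^{-1}S^{-1}T$. The subgroup $\langle S,T\rangle$ belongs to the double cover of $F$ by a holed torus. Essential simple closed curves on $F$ are indexed by slopes, as on the torus.

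Let $a,b$ be Farey neighbors, and let $u,v$ be their two common neighbors. The standard trace identities give
$$\varphi_u+\varphi_v=\varphi_a\varphi_b,\qquad \varphi_u\varphi_v=\varphi_a^2+\varphi_b^2,\qquad \varphi_a^2+\varphi_b^2+\varphi_v^2=\varphi_a\varphi_b\varphi_v.\tag{1.1}$$
Moreover $\varphi_\infty=2$ and $\varphi_m=-i(\mu-2m)$ for $m\in\mathbb Z$. By [13],
$$\varphi_{p/q}=\bigl(-i(\mu-2p/q)\bigr)^q\bigl(1+O(|\mu|^{-2})\bigr).\tag{1.2}$$
We also have $\varphi_{s+1}(\mu+2)=\varphi_s(\mu)$ and $\varphi_{-s}(-\bar\mu)=\overline{\varphi_s(\mu)}$.

The *weight* of a parabolic with a finite fixed point $x$ is the modulus of its lower left entry. Conjugation by $g$ divides the weight by $|g'(x)|$. The group $\Theta$ has parabolics of weight 1 at the odd integers and of weight 2 at the even integers. So $\Gamma[\mu]$ also has parabolics of weight 1 at the points of $\mu+1+2\mathbb Z$. The Shimizu–Leutbecher lemma [15, II.C] takes the following form.

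**1.1. Lemma.** *If a discrete group has parabolics of weights $c,c'$ at distinct points $x,x'$, then $cc'|x-x'|^2\ge1$. If it contains $z+\lambda$, $\lambda\ne0$, and a parabolic of weight $c$, then $c|\lambda|\ge1$.*

**1.2. Lemma.** *The representation $\rho_\mu$ is discrete and faithful if and only if $\mu\in\pm\overline{\mathscr M}$. This holds whenever $|\mu-2j|\ge2$ for all $j\in\mathbb Z$.*

*Proof.* The first statement is due to Minsky [17, Section 12]. Under the second hypothesis, the open unit disk is disjoint from its images under the non-trivial elements of $\langle S,E\rangle$, and $J$ exchanges it with its exterior. Klein's combination theorem applies. □

**1.3. Lemma.** *Let $\mu$ be a non-real algebraic integer, and suppose that $z+\lambda$ belongs to $\Gamma[\mu]$. Then $\lambda\in\mathbb Z[\mu]$ and $\lambda\ne1$.*

*Proof.* Represent $S,J,E$ by the obvious matrices in $\mathrm{GL}(2,\mathbb Z[\mu])$, and $T$ by the product $EJ$. The translation is then represented by a unit times $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$, so $\lambda\in\mathbb Z[\mu]$.

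Modulo 2 we have $S\equiv I$, so every element is congruent to $T^j$ or $ET^j$. By the Cayley–Hamilton theorem, $T^j=cT+c'I$. Modulo 2, $c$ is the lower left entry of both $T^j$ and $ET^j$. An upper triangular element is therefore congruent to a scalar multiple of $I$ or $E$. Hence $\lambda\equiv0$ or $\lambda\equiv\mu$ modulo $2\mathbb Z[\mu]$. Since $1$ and $\mu$ belong to a $\mathbb Z$-basis of $\mathbb Z[\mu]$, this excludes $\lambda=1$. □

## 2. EXTENDED RATIONAL PLEATING RAYS

For an integer $r$ we put $m_r(t)=2r+it$. By translation it remains to treat $0<r<1$.

Let $\sigma_0=(0,1,\infty),\sigma_1,\dots,\sigma_N$ be the successive Farey triangles leading to the first triangle with vertex $r$. Let $(a_i,b_i)$, where $a_i<r<b_i$, be the edge between $\sigma_{i-1}$ and $\sigma_i$. Denote the third vertices of these two triangles by $u_i$ and $v_i$, so that $u_1=\infty$ and $v_N=r$. We call the $a_i$ *left vertices* and the $b_i$ *right vertices*. The symmetry $\mu\mapsto2-\bar\mu$, $s\mapsto1-s$ exchanges left and right.

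Write $f(s)$ for the principal argument of $\varphi_s(\mu)$, with the convention $f(r)=0$ when $\varphi_r(\mu)=0$.

**2.1. Definition.** A parameter $\mu$ is *admissible* if $t=\varphi_r(\mu)$ is real and non-negative, the traces at the left and right vertices are non-zero, and
$$f(a_i)<0<f(b_i),\qquad f(b_i)-f(a_i)<\pi/2\qquad(1\le i\le N).$$
There is one exception: if $t=0$, we require $f(b_N)-f(a_N)=\pi/2$.

At an admissible parameter all these arguments lie in $(-\pi/2,\pi/2)$. In particular $\operatorname{Im}\mu=\operatorname{Re}\varphi_0>0$.

**2.2. Lemma.** *A limit of admissible parameters is admissible.*

*Proof.* In the limit, the traces at left vertices lie in the closed fourth quadrant, and those at right vertices lie in the closed first quadrant. The traces $\varphi_\infty$ and $\varphi_r$ lie in both. Also $\operatorname{Re}(\bar\varphi_{a_i}\varphi_{b_i})\ge0$.

Let $s$ be a left vertex. List its neighbors in the triangles $\sigma_i$ in order as $s_0,\dots,s_{k+1}$, and put $p_j=\varphi_{s_j}$. The vertices $s_1,\dots,s_k$ are right vertices. Each of $s_0,s_{k+1}$ is a left vertex, $\infty$ or $r$. Multiply the relation $p_{j-1}+p_{j+1}=\varphi_sp_j$ by $\bar p_j$, take imaginary parts, and sum over $1\le j\le k$. This gives
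$$(\operatorname{Im}\varphi_s)\sum_{j=1}^k|p_j|^2=-\operatorname{Im}(\bar p_0p_1)-\operatorname{Im}(\bar p_{k+1}p_k).$$
Both terms on the right are non-positive. Thus, if $\varphi_s$ is real, so is $\bar p_0p_1$.

If $\varphi_s=0$, then $p_1=\pm ip_0$ by (1.1), and hence $p_0=p_1=0$. All traces then vanish by (1.1), contrary to $\varphi_\infty=2$. By symmetry, no trace at a left or right vertex vanishes.

Suppose that $\varphi_s$ is real. Either $p_0=2$ or $(s_0,s_1)$ is one of the edges $(a_i,b_i)$, so $\bar p_0p_1$ is positive. By the quadrant conditions, $p_0$ and $p_1$ are then real. So all traces are real, contrary to $\varphi_0-\varphi_1=-2i$. This proves $f(a_i)<0<f(b_i)$. As $f(b_i)-f(a_i)\le\pi/2$, all arguments lie in $(-\pi/2,\pi/2)$.

Now let $i$ be the least index with $f(b_i)-f(a_i)=\pi/2$, and suppose that $i<N$ or $t>0$. Omit the index $i$. Then $\varphi_a^2+\varphi_b^2=\varphi_u\varphi_v\ne0$, so $|\varphi_a|\ne|\varphi_b|$. By symmetry assume $|\varphi_a|>|\varphi_b|$. Then $\varphi_u\varphi_v$ is a positive multiple of $\varphi_a^2$, and so
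$$f(u)+f(v)=2f(a).$$
If $u$ is not a left vertex, then $f(u)\ge0>f(a)$. If it is one, then $(u,b)$ is the preceding edge, and minimality gives $f(u)>f(b)-\pi/2=f(a)$. In the same way $f(v)\ge f(a)$. This is a contradiction.

Finally, if $t=0$ then $\varphi_{a_N}^2+\varphi_{b_N}^2=0$, which gives the required equality. □

The next proof is a form of the positivity argument for ideal triangulations in [19] and [7].

**2.3. Lemma.** *If $\mu$ is admissible, then $\varphi_r'(\mu)\ne0$.*

*Proof.* Put $h(s)=\varphi_s'(\mu)/\varphi_s(\mu)$. For a Farey triangle with vertices $p,q,s$ in increasing cyclic order, let
$$\omega(p,q,s)=\operatorname{Im}\Bigl(\overline{(h(q)-h(p))}\,(h(s)-h(p))\Bigr).$$
This is twice the signed area of the triangle with vertices $h(p),h(q),h(s)$. Since $h(\infty)=0$, $h(0)=1/\mu$ and $h(1)=1/(\mu-2)$,
$$\omega(\sigma_0)=-\frac{2\operatorname{Im}\mu}{|\mu(\mu-2)|^2}<0.$$

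Let $i<N$ or $t>0$, and omit the index $i$. Differentiating the second identity of (1.1) gives
$$h(u)+h(v)-2h(a)=2\beta\,(h(b)-h(a)),\qquad \beta=\frac{\varphi_b^2}{\varphi_a^2+\varphi_b^2}.$$
Here $\operatorname{Im}\beta>0$, because $\operatorname{Im}(\varphi_b^2/\varphi_a^2)>0$. Therefore
$$\omega(\sigma_{i-1})-\omega(\sigma_i)=2(\operatorname{Im}\beta)\,|h(b)-h(a)|^2\ge0.$$
So $\omega(\sigma_{N-1})<0$, and also $\omega(\sigma_N)<0$ if $t>0$.

Suppose that $\varphi_r'(\mu)=0$. Write $a=a_N$ and $b=b_N$. If $t=0$, then $\varphi_a^2+\varphi_b^2=\varphi_{u_N}\varphi_r$ has a double zero at $\mu$. Thus $h(a)=h(b)$ and $\omega(\sigma_{N-1})=0$, a contradiction.

If $t>0$, write $\zeta=\varphi_b/\varphi_a=e^{\xi+ic}$ with $0<c<\pi/2$. The third identity of (1.1) reads
$$t=\zeta+\zeta^{-1}+\frac{t^2}{\varphi_a\varphi_b}.$$
Since $\operatorname{Re}(\varphi_a\varphi_b)>0$, its real part shows that $t>2\cos c$. Differentiating the same identity gives $h(a)=\kappa(2\zeta-t)$ and $h(b)=\kappa(t-2/\zeta)$ for some $\kappa\in\mathbb C$. Hence
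$$\omega(\sigma_N)=\operatorname{Im}\bigl(\overline{h(b)}\,h(a)\bigr)=4|\kappa|^2\sin c\,(t\cosh\xi-2\cos c)\ge0,$$
again a contradiction. □

**2.4. Proposition.** *The branch of $\varphi_r^{-1}$ that parameterizes $\mathscr P_r$ continues analytically along $[0,\infty)$. Its values $m_r(t)$ are admissible, and they are not critical points of $\varphi_r$.*

*Proof.* Far out on $\mathscr P_r$ we have $\mu=2r+iY+O(1/Y)$, by (1.2). For a left or right vertex $s=p/q$, the same formula gives
$$f(s)=2q(s-r)/Y+O(Y^{-2}).$$
So these parameters are admissible.

Suppose that the branch has been continued through admissible parameters over $(t_0,\infty)$, where $t_0\ge0$. Since $\varphi_r$ is a non-constant polynomial, $m_r(t)$ converges as $t\to t_0$. The limit is admissible by Lemma 2.2 and non-critical by Lemma 2.3. Thus the branch extends analytically to $t_0$. If $t_0>0$, the defining inequalities are strict, so they persist for slightly smaller $t$. □

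## 3. DISCRETENESS ON THE EXTENDED RAYS

Attaching a *cap of slope $r$ and order $n$* to $F\times\{1\}\subset F\times[0,1]$ means the following. First attach a singular two-handle $D^2(n)\times[0,1]$ along the curve of slope $r$. Then fill the resulting boundary sphere $S^2(2,2,n)$ with its cone. What remains of the top boundary is a disk $D^2(2,n)$.

Let $N(r,n)$ be the resulting orbifold, with two parabolic loci:

- the annulus $\partial F\times[0,1]$, together with the top disk if $n=2$;
- the disk $D^2(2,2)$ bounded by the curve of slope $\infty$ in $F\times\{0\}$.

Its fundamental group is $\Pi/\langle\!\langle W_r^n\rangle\!\rangle$.

**3.1. Proposition.** *Let $r\in\mathbb Q\setminus\mathbb Z$, $n\ge2$ and $\mu=\mu_r(n)$. Then $\Gamma[\mu]$ is discrete. Its convex core has finite volume and totally geodesic boundary. With the cusps truncated, the core is homeomorphic to $N(r,n)$ by a map inducing $\rho_\mu$.*

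The layered tetrahedra in the proof are those of [5], [10] and [11]. The top piece is adapted to the elliptic element.

*Proof.* Assume $0<r<1$, and put $\theta=2\pi/n$ and $t=2\cos(\theta/2)$. We work with the punctured torus. The construction is invariant under the hyperelliptic involution, by which we divide at the end.

*Pleated surfaces.* Each Farey triangle determines an ideal triangulation of the punctured torus. It therefore determines an equivariant pleated surface whose vertices are the fixed points of the conjugates of $L$. Represent these vertices, up to sign, by the images of the vector $e=(1,1)^t$ fixed by $L$.

Up to the group action, an edge of slope $s$ joins $e$ to $Pe$, where $P$ is a half turn and $LP$ is conjugate to $W_s^{\pm1}$ [5, Chapter 2]. Since $\operatorname{tr}(LP)=\det(Pe,e)$, the determinant $[q,q']$ of the ends of an edge of slope $s$ is $\pm\varphi_s$.

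Consider a quadrilateral $q_1q_2q_3q_4$ whose sides have slopes $a,b,a,b$. The three terms of its Plücker relation are $\pm\varphi_u\varphi_v$, $\pm\varphi_a^2$ and $\pm\varphi_b^2$. As $\varphi_a^2$ and $\varphi_b^2$ are linearly independent polynomials, the signs must agree with (1.1). Hence
$$\frac{[q_2,q_3][q_4,q_1]}{[q_1,q_2][q_3,q_4]}=-\Bigl(\frac{\varphi_b}{\varphi_a}\Bigr)^2.\tag{3.1}$$
For a triangle $\sigma=(p,q,s)$ in increasing cyclic order, the dihedral angle at the edge of slope $s$ is consequently
$$U_\sigma(s)=\pi-2\bigl(f(q)-f(p)\bigr)$$
modulo $2\pi$. The angle is measured on one fixed side of the surface, which we call the upper side.

*The bottom piece.* The triangles of $\sigma_0$ lift to $(-1,1,\mu-1)$ and $(1,\mu+1,\mu-1)$. Cone them to $\infty$, and glue the two vertical faces that are paired by $S$.

The dihedral angles of this piece are the angles of the Euclidean triangles. At the edges of slopes $0$, $1$ and $\infty$ they add up to
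$$2\pi-U_{\sigma_0}(0),\qquad 2\pi-U_{\sigma_0}(1),\qquad \pi-U_{\sigma_0}(\infty)$$
respectively. In particular the piece lies on the lower side of $\sigma_0$. Its two remaining vertical faces form a thrice punctured sphere, and the angle at each vertical edge is $\pi$.

*The tetrahedra.* Let $i<N$ or $n\ge3$, and omit the index $i$. By (3.1) and admissibility, the surfaces $\sigma_{i-1}$ and $\sigma_i$ bound a non-degenerate ideal tetrahedron lying on the upper side of $\sigma_{i-1}$. Its angles are those of the Euclidean triangle with sides $\varphi_a^2$, $\varphi_b^2$, $\varphi_u\varphi_v$, namely
$$\pi-2(f(b)-f(a)),\qquad 2f(b)-f(u)-f(v),\qquad f(u)+f(v)-2f(a).$$
They occur at the edges of slopes $u$ and $v$, of slope $a$, and of slope $b$, respectively. There is no ambiguity modulo $2\pi$, since all three numbers lie in $(-\pi,\pi)$.

Thus the tetrahedron contributes $U_{\sigma_{i-1}}(u)$ to the angle at $u$, and $2\pi-U_{\sigma_i}(v)$ to the angle at $v$. For $s=a,b$ it contributes $U_{\sigma_{i-1}}(s)-U_{\sigma_i}(s)$.

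*The top piece for $n\ge3$.* Write $a=a_N$ and $b=b_N$. Cut $\sigma_N$ along its edge of slope $r$. The resulting annulus lifts to a strip with vertices $W^jp$, $W^jp'$, where $W$ is conjugate to $W_r^{\pm1}$. Its triangles are the translates of $(p,p',Wp)$ and $(p',Wp,Wp')$.

Since $t\ne0$, neither $p$ nor $p'$ is fixed by $W$. Normalize so that $W(z)=e^{i\theta}z$, $p=1$ and $p'=e^{2\tau}$. By (3.1), the numbers $\varphi_a^2$ and $\varphi_b^2$ are, in some order, the squares of
$$\kappa\sinh\tau,\qquad \kappa\sinh(\tau-i\theta/2),\qquad\text{where }\kappa=t/\sin(\theta/2).$$
These two numbers, together with $t$, satisfy the third identity of (1.1). Hence they equal $\varphi_a$ and $\varphi_b$ up to order and a common sign.

The imaginary parts of $\varphi_a$ and $\varphi_b$ have opposite signs, so $0<\arg p'<\theta$. Their real parts are non-zero, so $|p'|\ne1$. The vertices therefore form two interlaced regular $n$-gons on distinct concentric circles. Their convex hull is an ideal antiprism whose lateral faces are the triangles of the strip.

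The angles $U_{\sigma_N}(a)=\pi-2f(b)$ and $U_{\sigma_N}(b)=\pi+2f(a)$ lie in $(0,\pi)$. So they are the lateral angles of the antiprism, which thus lies on the upper side. The four angles at an ideal vertex add up to $2\pi$, so each base angle is $f(b)-f(a)$.

Attach the quotient of the antiprism by $\langle W\rangle$, which is a singular two-handle. The total angle at the edge of slope $r$ becomes $\pi$.

*The top for $n=2$.* Here we stop at $\sigma_{N-1}$. As $\varphi_r=0$, the two triangles adjacent to an edge of slope $u_N$ coincide in $\mathbb H^3$, and $U_{\sigma_{N-1}}(u_N)=0$. Glue these triangles to each other.

The edges of slopes $a_N$ and $b_N$ become a single edge. Since the three numbers $U_{\sigma_{N-1}}$ add up to $3\pi$, its total angle is
$$4\pi-U_{\sigma_{N-1}}(a_N)-U_{\sigma_{N-1}}(b_N)=\pi .$$
Each curve of slope $r$ is folded onto an arc crossing this edge. Topologically this attaches a singular two-handle of order 2 whose ends run into the cusp.

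*Conclusion.* The contributions above telescope. The total angle is $2\pi$ at every interior edge other than the axis of order 2, and it is $\pi$ at every boundary edge.

All gluings respect the horoballs determined by the vertex vectors, and the horoballs at $\infty$. For the fold this follows from $|\varphi_{a_N}|=|\varphi_{b_N}|$. We have thus built a complete hyperbolic orbifold of finite volume with totally geodesic boundary. Its quotient by the involution is $N(r,n)$, and its holonomy is induced by $\rho_\mu$. The developing map of such an orbifold is an embedding onto a convex set. So the holonomy is discrete and faithful, and the orbifold is the convex core. □

## 4. TWIST KNOTS

**4.1. Proposition.** *Let $k\in\mathbb Z\setminus\{0,1\}$. Then $\nu_k$ is an algebraic integer, and $\Gamma[\nu_k]$ contains the group of $K_k$ as a normal subgroup of index 4.*

*Proof.* Write $\nu=\nu_k$. The knot group is generated by $a(z)=z+\nu$ and $b=L$. Consider the commuting half turns
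$$h(z)=2-z,\qquad g(z)=1-\frac{\nu}{z-1}.$$
The map $h$ inverts both $a$ and $b$, and $gag=b^{-1}$. The knot group is torsion free, so it is normal of index 4 in $\Gamma_1=\langle a,b,g,h\rangle$.

Direct calculation gives
$$T[\nu]=ahb,\qquad gTg=T^{-1},\qquad T^2=ab^{-1}a^{-1}b=w.$$
The knot relation therefore implies $T^{2k}(1)=\infty$. This is a monic equation for $\nu$ over $\mathbb Z$.

It follows that $T^{2k}g$ is a half turn that fixes $\infty$ and inverts $T$. The only such half turn is $E(z)=\nu-z$. Hence $\Gamma_1$ contains $E$, $J=ET$ and $S=LJ$. Conversely, $\Gamma[\nu]$ contains $b$, $g=T^{-2k}E$, $a=gb^{-1}g$ and $h=a^{-1}Tb^{-1}$. So $\Gamma[\nu]=\Gamma_1$. □

For the converse we use two published results.

(A) *Agol* [2, Theorem 4.1 and Section 3]. Suppose that an essential pair of pants in an orientable hyperbolic 3-manifold of finite volume is not homotopic to an embedding. Then the manifold is a Dehn filling, possibly empty, of one component of the Whitehead link. The pants is homotopic to the twice punctured clasp disk bounded by the other component. The two punctures are meridians of that component, and the third boundary curve meets the meridian once.

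(B) [3, Proposition 4.1]. The group of orientation preserving isometries of a hyperbolic two-bridge knot complement of slope $q/p$ has order 4 if $q^2\not\equiv1\pmod p$. This applies to $K_k$, for which one may take $q=2$ and $p=|4k-1|\ge5$.

**4.2. Proposition.** *Suppose that $\Gamma=\Gamma[\mu]$ is discrete, $\mu\notin\mathbb R$, and $L$ is not a proper power in $\Gamma$. Suppose also that $\Gamma$ has a normal subgroup $\Gamma_0$ of index 4 which uniformizes a knot complement in $S^3$ with meridian $L$. Then $\mu$ is equivalent to some $\nu_k$.*

*Proof.* The group $H=\langle L,JLJ\rangle$ lies in $\Gamma_0$ and has index 2 in $\Theta$. It uniformizes a pair of pants with boundary elements $L$, $JLJ$ and $L\cdot JLJ=S^2$. The first two are meridians.

The third is not parallel to a meridian. Otherwise $S$ would be a power of the meridian fixing $\infty$, because that meridian is not a proper power in $\Gamma$. The torsion free group $\Gamma_0$ would then contain $J=S^{-1}L$.

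The pants is therefore not homotopic to an embedding, and (A) applies. Filling the meridian gives $S^3$, so the other component of the Whitehead link, an unknot, has been filled along a slope $1/j$. These fillings give the twist knots up to mirror image. Each occurs once, as the Alexander polynomials $kx^2-(2k-1)x+k$ show. So our manifold is the complement of some $K_k$, and the pants is its standard clasp disk.

Put $\nu=\nu_k$. The same argument applies to $H$ inside the knot subgroup of $\Gamma[\nu]$, since the meridian $z+\nu$ is not parallel to $S^2$. By Mostow–Prasad rigidity, an isometry $\alpha$ conjugates $\Gamma_0$ to this knot subgroup, normalizes $H$, and fixes $\infty$. It preserves the odd integers, which are the points of weight 1 of $H$. So $\alpha(z)=\pm z+2j$ or $\pm\bar z+2j$. After replacing $\mu$ by an equivalent parameter, we may assume that $\alpha$ is the identity.

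By (B), both $\Gamma[\mu]$ and $\Gamma[\nu]$ are now the full normalizer of $\Gamma_0$ in $\mathrm{PSL}(2,\mathbb C)$. By (A), the cusp lattice of $\Gamma_0$ at $\infty$ is $4\mathbb Z+\nu\mathbb Z$. This lattice has index 4 in $\langle S,\ z+\nu,\ \nu-z\rangle$, so the latter group is the full stabilizer of $\infty$. Thus $\mu=l\nu+2j$ with integers $l\ne0$ and $j$.

Lemma 1.3 gives $\nu=(\mu-2j)/l\in\mathbb Z[\mu]$. Since $1$ and $\mu$ belong to a basis of $\mathbb Z[\mu]$, we get $l=\pm1$. □

## 5. RIGID CUSPS

In this section and the next we assume:

$(*)$  $\Gamma=\Gamma[\mu]$ *is discrete, $\rho_\mu$ is not faithful, $0\le\operatorname{Re}\mu\le1$, and $\operatorname{Im}\mu>0$.*

By Lemma 1.2, $|\mu|<2$. It follows that $L$ is not a proper power in $\Gamma$. Indeed, a $j$th root of $L$ would give parabolics of weight $1/j$ at $1$ and at $\mu+1$, so $j\le|\mu|$ by Lemma 1.1.

**5.1. Proposition.** *Assume $(*)$. If the stabilizer of $1$ in $\Gamma$ contains a rotation of order greater than 2, then $\mu$ is one of*
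$$i=\mu_0(3),\qquad i\sqrt3=\mu_0(6),\qquad 1+i=\mu_{1/2}(2),\qquad e^{i\pi/3}=\nu_{-1}.$$

*Proof.* The involution $\Phi(z)=(z+1)/(z-1)$ commutes with $J$ and exchanges $S$ with $L$. So $\Gamma^*=\Phi\Gamma\Phi$ contains $\Theta$. It also contains a rotation $R(z)=\zeta z+b$, where $\zeta=i$ or $\zeta=e^{2\pi i/3}$. Put $\mathcal O=\mathbb Z[\zeta]$. Then $\Gamma^*$ contains all translations by $2\mathcal O$. It suffices to show that $\mu\in\mathcal O$, because the listed points are the only points of the two rings in the region under consideration.

We first show that $b\in\mathcal O$. The group $\Gamma^*$ has parabolics of weight 1 at $1+2\mathcal O$ and at $\zeta+b$. It has parabolics of weight 2 at $2\mathcal O$ and at $b$. Consider the open disks of radii
$$1,\qquad 1/\sqrt2,\qquad 1/\sqrt2,\qquad 1/2$$
centered at the points of $\mathcal O$ congruent modulo 2 to $1+\zeta,\ \zeta,\ 1,\ 0$ respectively. By Lemma 1.1, $b$ can lie in one of these disks only as its center.

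The disks cover the plane. For $\zeta=i$, symmetry reduces the check to points $x+iy$ with $0\le y\le x\le1$. If $y\ge0.3$, the point lies in the disk at $1+i$. If $y<0.3$ and the point is outside the disk at $0$, then $x>0.4$, and it lies in the disk at $1$.

For $\zeta=e^{2\pi i/3}$, every point is within distance $d\le1/\sqrt3$ of a nearest lattice point. Only the case in which that point is in $2\mathcal O$ and $d\ge1/2$ needs attention. The squared distance to a neighboring lattice point is then at most $d^2-\sqrt3d+1<1/2$. Hence $b\in\mathcal O$.

*Case $b\notin2\mathcal O$.* The group $\Delta=\langle\Theta,R\rangle\subset\mathrm{PGL}(2,\mathcal O)$ has isometric circles of radius 1 centered at the points of $2\mathcal O$, $b+2\mathcal O$ and $(1+\zeta)b+2\mathcal O$. These centers include $(1+i)\mathcal O$ if $\zeta=i$, and a rectangular lattice with sides $1$ and $\sqrt3$ otherwise. The closed unit disks about them cover $\mathbb C$, so $\Delta$ has finite covolume.

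Consequently $\Gamma$ is commensurable with $\mathrm{PGL}(2,\mathcal O)$. The parabolic fixed point $\mu=E(0)$ lies in $\mathbb Q(\zeta)$, and $\operatorname{tr}T=-i\mu$ is an algebraic integer. Thus $\mu\in\mathcal O$.

*Case $b\in2\mathcal O$.* Now $\Gamma^*$ contains $z\mapsto\zeta z$. So $\Gamma$ contains the rotation
$$z\mapsto\frac{z\cos\alpha+i\sin\alpha}{iz\sin\alpha+\cos\alpha},\qquad \alpha=\pi/4\ \text{ or }\ \pi/3.$$
This rotation and its inverse carry the parabolic at $0$ to parabolics of weight $2\cos^2\alpha$ at $\pm i\tan\alpha$. We apply Lemma 1.1 to these points, the integers, and their images under $\langle S,E\rangle$.

If $\alpha=\pi/4$, then $\mu$ is one of $0$, $1+i$, $2i$, or it has distance at least 1 from each of them. In the rectangle $[0,1]\times[0,2]$ only Gaussian integers have this property.

If $\alpha=\pi/3$, then $\mu$ can lie in one of the disks
$$|z|<1,\qquad |z-1|<1/\sqrt2,\qquad |z-1-i\sqrt3|<\sqrt2$$
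only as its center. These three disks cover the rectangle, so again $\mu\in\mathcal O$. □

## 6. FILLING THE CUSP OF THE COMMUTATOR

We assume $(*)$, and that the stabilizer of $1$ contains no rotation of order greater than 2.

By the relative tameness theorem for orbifolds [4, Theorem 5.1], the non-cuspidal part of $\mathbb H^3/\Gamma$ compactifies to an irreducible orbifold $N$, with a parabolic locus in $\partial N$. Let $C$ be the component of this locus containing $L$. It is an annulus, a torus, $D^2(2,2)$ or $S^2(2,2,2,2)$. Since $L$ is not a proper power, it is represented by a simple closed curve on $C$.

**6.1. Proposition.** *The orbifold $N$ is obtained from $F\times[0,1]$ by attaching a cap of order at least 2 to one or both ends. Under this identification $L$ corresponds to $\partial F$. If there are two caps, their slopes are distinct.*

*Proof.* Attach to $C$ a singular two-handle, a singular solid torus, or the quotient of one of these by a half turn, so that $L$ becomes the meridian of an axis $c$ of order 2. Cone off any spherical boundary components. The resulting orbifold $O$ has fundamental group $Q=\Gamma/\langle\!\langle L^2\rangle\!\rangle$.

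A sphere with at most two cone points cannot meet $c$ exactly once, for then $L$ would have finite order in $\Gamma$. This has two consequences. First, $O$ has no bad 2-suborbifold: such a sphere would have to miss $c$ or meet it twice, and in both cases it is good. Second, $c$ extends through the added cones to a whole edge or circle of the singular locus, still denoted by $c$, whose exterior is $N$. By the orbifold theorem [6], $O$ is finitely covered by a manifold.

The group $Q$ is a quotient of $\Pi/\langle\!\langle L^2\rangle\!\rangle=\mathbb Z^2\rtimes\mathbb Z_2$. Let $A$ be the abelian subgroup generated by $S$ and $T$. Then $Q=A\cup AJ$, and the elements of $AJ$ invert $A$.

Thus $O$ has a finite manifold cover with fundamental group $1$, $\mathbb Z$ or $\mathbb Z^2$, and with no spherical boundary. This cover is $S^3$, $S^2\times S^1$, $D^2\times S^1$ or $T^2\times[0,1]$. Finite group actions on these manifolds are geometric [6], [8], [16]. Hence $O=X/Q$, where $Q$ acts isometrically on
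$$X=S^3,\qquad S^2\times\mathbb R,\qquad D^2\times\mathbb R\qquad\text{or}\qquad\mathbb R^2\times[0,1].$$

*The group $Q$ is not abelian.* Otherwise, being generated by involutions, it is a finite diagonal subgroup of $\mathrm{SO}(4)$. It then preserves the great circle fixed by $L$, and the image of this circle is a single edge or circle of the singular locus. So $N$ is finitely covered by a solid torus, which is impossible. Therefore $A$ has index 2 and contains an element of order greater than 2, and $L\notin A$.

*The action of $Q$.* If $X$ is $S^2\times\mathbb R$ or $D^2\times\mathbb R$, the elements outside $A$ reverse $\mathbb R$, and those in $A$ do not. For $X=S^2\times\mathbb R$, the preimage of $c$ lies in a discrete set of levels. A generic level then gives an essential spherical suborbifold of $N$, a contradiction.

For $X=D^2\times\mathbb R$, the group $A$ acts by screw motions, and the other elements reflect both factors. For $X=\mathbb R^2\times[0,1]$, the group $A$ acts by translations, and the other elements act by half turns of $\mathbb R^2$.

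For $X=S^3$, the action of $A$ on $\mathbb R^4$ has a non-real character, and $J$ is conjugate linear on the corresponding isotypic subspace. If this subspace is a plane, then on its orthogonal complement $A$ acts by rotations and $J$ by a reflection. In either case we can identify $\mathbb R^4$ with $\mathbb C^2$ so that $A$ is diagonal and $J$ is complex conjugation.

In the three surviving cases, $X/A$ is $T^2\times[0,1]$ with zero, one or two solid tori attached. Their cores have orders $n\ge1$, and $Q/A$ acts as $-1$ on each level torus. So $O$ is $S^2(2,2,2,2)\times[0,1]$ with zero, one or two balls attached. Each ball contains a rational tangle of order 2, whose strands are joined by a tunnel of order $n$.

Let $\mathcal L$ be the union of the four vertical singular arcs and the strands of the tangles. It is the image of the axes of the elements outside $A$, so $c\subset\mathcal L$.

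*No tunnel has order 1.* If one does, then $c$ runs through the corresponding ball. So $c$ is a circle, a loop based at a vertex, an arc with both ends on $\partial O$, or an arc joining the two ends of the other tunnel, of order $m\ge2$.

In the first three cases take the linking number with $c$. In the last case take the linking number, modulo $m$, with the union of $c$ and the tunnel. This defines a non-trivial homomorphism from $\Gamma$ to a cyclic group, and it kills the meridians of all edges of $\mathcal L\setminus c$. But the half turns $J$, $E$ and $ES$ map outside $A$, so they are conjugate to such meridians. They generate $\Gamma$, a contradiction.

Hence $c$ is a single vertical arc, extended to the tunnels, and its exterior is $F\times[0,1]$ with at most two caps. Two caps occur only for $X=S^3$, and then their slopes are distinct because $Q$ is finite. If there were no cap, $\Gamma$ would be isomorphic to the Hopfian group $\Pi$, and $\rho_\mu$ would be faithful. □

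The generators of $\Gamma$ supplied by Proposition 6.1 need not be $S,J,E$. It remains to recover $\mu$.

The part of $\partial N$ left by a cap of order $n$ is a disk $D^2(2,n)$ bounded by $L$. It belongs to $C$ if $n=2$. If $n\ge3$, it contains no further parabolic locus, since all its essential simple closed curves are peripheral.

**6.2. Proposition.** *If $N$ has one cap, of order $n$, then $\mu$ is equivalent to some $\mu_r(n)$.*

*Proof.* The cusp $C$ has rank one. If $S$ were conjugate to $L^j$, then $j$ would be even, since $S\in A$ and $L\notin A$. So $S$ would be trivial in $Q$, and $A$ would be cyclic. But $A\cong\mathbb Z\times\mathbb Z_n$.

Thus $S$ belongs to a second component of the parabolic locus, lying in the free end $F\times\{0\}$. Because $E$ fixes $\infty$, this component is a disk $D^2(2,2)$. Choose the marking of $F$ so that its boundary has slope $\infty$. The cap then has a slope $r\neq\infty$, and $N$ with its parabolic locus is $N(r,n)$.

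The rest of $\partial N$ consists of spheres with three punctures or cone points. Their groups are Fuchsian triangle groups. The group $\Gamma$ preserves no circle, since its limit set contains both $\mathbb R$ and $\mathbb R+\mu$. Hence its convex core has finite volume and totally geodesic boundary.

We claim that an isometry $\alpha$ fixing $\infty$ conjugates $\Gamma$ to $\Gamma[\mu']$, where $\mu'=\mu_r(n)$. For $r\notin\mathbb Z$, apply Proposition 3.1 and Mostow–Prasad rigidity to the doubles of the convex cores. For $r\in\mathbb Z$, the new marking is a representation of $\Pi$ in which $S$ and $L$ are parabolic, so it is conjugate to some $\rho_{\mu'}$. The equation $\varphi_r(\mu')=\pm2\cos(\pi/n)$ then determines $\mu'$ up to conjugation.

The limit set of $\Gamma[\mu']$ lies in the strip $0\le\operatorname{Im}z\le\operatorname{Im}\mu'$. The two complementary half planes are components of the ordinary set, and the lower one has stabilizer $\Theta$. By Lemma 1.2, $\operatorname{Im}\mu'<2$. The similarity $\alpha$ conjugates $S$ to a non-zero power of $S$. Pulling back, we find that the limit set of $\Gamma$ lies in a horizontal strip of width less than 2 whose complementary half planes are components of the ordinary set.

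This strip contains $\mathbb R$. Suppose that it is $-y_1\le\operatorname{Im}z\le y_2$ with $y_1,y_2>0$. The map $J$ sends the lower half plane $\operatorname{Im}z<-y_1$ to the disk with diameter $[0,-i/y_1]$. This disk is a different component, so $y_1\ge1$. Likewise $y_2\ge1$, which contradicts the bound on the width.

So $\mathbb R$ is an edge of the strip. After composing $\alpha$ with the half turn $\mu'-z$ if necessary, we have $\alpha\Theta\alpha^{-1}\subset\Theta$. Equality holds because the areas agree. Hence $\alpha(z)=\pm z+2j$ or $\pm\bar z+2j$. Finally, $\alpha E\alpha^{-1}$ is a half turn in the stabilizer $\langle S,\ \mu'-z\rangle$ of $\infty$. This shows that $\mu$ is equivalent to $\mu'$. □

**6.3. Proposition.** *If $N$ has two caps, then $\mu$ is equivalent to some $\nu_k$.*

*Proof.* Now $C$ is the only cusp, so $\langle S,E\rangle$ is conjugate into $\pi_1(C)$. Therefore $C$ is not an annulus, and one cap has order 2. Let $n$ be the order of the other cap.

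Suppose that $n\ge3$. The cusp then has rank one, and the translations in $\Gamma$ are generated by a conjugate $z+\lambda$ of $L$. As before, $S$ is an even power of this translation, so $|\lambda|\le1$ and $\lambda$ is real. Lemma 1.1 gives $\lambda=\pm1$. By Lemma 1.3, we obtain a contradiction once we know that $\mu$ is an algebraic integer.

To see this, mark $F$ so that the cap of order 2 has slope $\infty$ and the other cap has slope $p/q$. The traces $\psi_s$ of the resulting representation of $\Pi$ satisfy (1.1), and $\psi_\infty=0$. Put $x=\psi_0$, so that $\psi_1=\pm ix$. By induction, $\psi_{p/q}$ is a polynomial of degree $q$ in $x$ over $\mathbb Z[i]$ whose leading coefficient is a unit. Since $\psi_{p/q}=\pm2\cos(\pi/n)$, the number $x$ is an algebraic integer. So are all traces in the image of the punctured torus group, which has index at most 2 in $\Gamma$. In particular $\operatorname{tr}T[\mu]^2=-\mu^2-2$ is an algebraic integer, and hence so is $\mu$.

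Thus both caps have order 2. The orbifold $F\times[0,1]$ with a cap of order 2 is the quotient of a rational tangle exterior by its natural $\mathbb Z_2^2$-action [4, Section 3]. The corresponding cover of $F$ is the same four-holed sphere for both caps. So $\Gamma$ has a normal subgroup $\Gamma_0$ of index 4 that uniformizes a two-bridge link complement with meridian $L$.

Since $J=S^{-1}L$, the quotient $\Gamma/\Gamma_0$ is generated by $S$ and $E$. Both fix $\infty$, so the link complement has only one cusp. Proposition 4.2 now applies. □

## 7. PROOF OF MAIN RESULTS

**7.1. Theorem.** *The extended ray $\mathscr P_r^+$ is the non-singular arc $m_r((0,\infty))$. The discrete groups on $m_r([0,2))$ are exactly the groups $G[\mu_r(n)]$, $n\ge2$, and they have the structure stated in the introduction.*

*Proof.* Proposition 2.4 gives the arc and shows that it contains no critical point. For $0<t<2$ the element $W_r$ is elliptic, so $m_r(t)\notin\overline{\mathscr M}$. The set $m_r((0,\infty))$ is a component of $\varphi_r^{-1}((0,\infty))$. It is therefore the extended ray of [20, Definition 1.1].

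The condition $t=2\cos(\pi/n)$ is necessary for discreteness by [20, Proposition 2.1]. For integral $r$, sufficiency and the structure of the group are [20, Theorem 4.10]. For all other $r$ they follow from Proposition 3.1, on passing to the double cover of $N(r,n)$ that belongs to $G[\mu]$. □

If $r'$ is a Farey neighbor of $r$, then $W_r$ and $W_{r'}$ form a basis of the free group. The presentation thus exhibits $G[\mu_r(n)]$ as the HNN extension, by $W_{r'}$, of the $(n,n,\infty)$ triangle group $\langle W_r,\ W_{r'}^{-1}W_r^{-1}W_{r'}\rangle$. This is the form of the conclusion in [20, Theorem 6.5], now valid for every $n\ge2$.

**7.2. Theorem.** *The group $G[\mu]$ is discrete if and only if $\mu$ is equivalent to a point of $\overline{\mathscr M}$, to some $\mu_r(n)$, to $1$, or to some $\nu_k$. These cases are mutually exclusive.*

*Proof.* The listed groups are discrete by Lemma 1.2, Theorem 7.1 and Proposition 4.1, and because $G[1]\subset\mathrm{PGL}(2,\mathbb Z)$. The group $G[1]$ has finite index there, since it contains the principal congruence subgroup of level 2.

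Conversely, suppose that $G[\mu]$ is discrete. If $\mu$ is real, Lemma 1.1 applied to the points of weight 1 shows that $\mu$ is an integer. So $\mu$ is equivalent to $0=\mu_0(2)$ or to $1$.

If $\mu$ is not real, we may assume $0\le\operatorname{Re}\mu\le1$ and $\operatorname{Im}\mu>0$. If $\rho_\mu$ is faithful, then $\mu\in\overline{\mathscr M}$ by Lemma 1.2. Otherwise $(*)$ holds. Proposition 5.1 then applies if the stabilizer of $1$ contains a rotation of order greater than 2. Propositions 6.1, 6.2 and 6.3 apply if it does not.

For exclusiveness, note that the representation is faithful only in case (1), and that the covolume is finite only in case (4). The only real parameters in case (2) are the even integers, which separates it from case (3). □

Different twist knots give inequivalent parameters, because the group of $K_k$ is the normal closure of $L$ in $\Gamma[\nu_k]$. The groups on the extended rays have infinite covolume. Thus the $\nu_k$ form infinitely many classes of discrete parameters that lie on no extended rational ray.
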